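\documentclass[a4paper,11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\JJ}{\mathcal J}
\newcommand{\loc}{\mathrm{loc}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Regularity versus jumps]{Regularity versus jumps in quasilinear indefinite problems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short, self-contained proof of the criterion of L\'opez-G\'omez and Omari for the regularity of the bounded variation solutions of the one-dimensional prescribed curvature equation, and of its consequences for the Neumann problem
\[
-\big(u'/\sqrt{1+(u')^2}\,\big)'=\lambda a(x)f(u),\quad 0<x<1,\qquad u'(0)=u'(1)=0.
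\]
Here, $a(x)$ changes sign once, at a point $z$. The proof rests on one test function and two pointwise inequalities. For potentials that are sublinear at infinity, the same inequalities also prove a conjecture of those authors, and show that singular positive solutions exist if, and only if, $(\int_x^z a)^{-1/2}$ is integrable.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

\noindent This paper is concerned with the regularity of the positive solutions of
\begin{equation}\label{1.1}
\left\{\begin{array}{ll}
\displaystyle -\left(\frac{u'}{\sqrt{1+(u')^2}}\right)'=\lambda a(x)f(u), &\quad 0<x<1,\\[2ex]
u'(0)=u'(1)=0, &
\end{array}\right.
\end{equation}
where $\lambda>0$. The results to be reproved are due to L\'opez-G\'omez and Omari \cite{LGO}, whose labels for the hypotheses are kept. Statements of \cite{LGO} are quoted from its arXiv version. The weight satisfies
\begin{itemize}
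\item[$(a_2)$] \emph{$a\in L^\infty(0,1)$, $\int_0^1a\,dx<0$, and, for some $z\in(0,1)$, $a>0$ a.e. in $(0,z)$ and $a<0$ a.e. in $(z,1)$.}
\end{itemize}
The nonlinearity satisfies either
\begin{itemize}
\item[$(f_4)$] \emph{$f\in\mathcal C(\R)$ and $f\ge0$ in $[0,\infty)$,}
\end{itemize}
or the stronger condition
\begin{itemize}
\item[$(f_1)$] \emph{$f\in\mathcal C(\R)$, $f(0)=0$, $f>0$ in $(0,\infty)$, and there are $p>0$, $q\in(0,1)$ and $\ell>0$ such that $t^{-p}f(t)\to1$ as $t\to0^+$ and $t^qf(t)\to\ell$ as $t\to\infty$.}
\end{itemize}
Under $(f_1)$, the potential $F(t)=\int_0^tf(s)\,ds$ is sublinear at infinity. The function $A(x)=\int_x^za(t)\,dt$ is positive for $x\ne z$, and exactly one of the following holds:
\begin{itemize}
\item[$(a_4)$] $\int_0^1A^{-1/2}\,dx=\infty$;
\item[$(a_5)$] $\int_0^1A^{-1/2}\,dx<\infty$.
\end{itemize}

For $v\in BV(0,1)$, we write $Dv=v'\,dx+D^sv$ for the Lebesgue decomposition of its derivative. We use a representative of $v$ that is continuous away from the atoms of $Dv$, with $v(0)=v(0^+)$ and $v(1)=v(1^-)$. Given $h\in L^1(0,1)$, a function $u\in BV(0,1)$ is a \emph{bounded variation solution} of
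\begin{equation}\label{1.2}
-\left(\frac{u'}{\sqrt{1+(u')^2}}\right)'=h(x),\qquad 0<x<1,
\end{equation}
if
\begin{equation}\label{1.3}
\int_0^1\frac{u'\phi'}{\sqrt{1+(u')^2}}\,dx+\int_0^1\frac{D^su}{|D^su|}\,D^s\phi=\int_0^1h\phi\,dx
\end{equation}
for all $\phi\in BV(0,1)$ with compact support in $(0,1)$ and $|D^s\phi|\ll|D^su|$. It is a \emph{solution} of \eqref{1.1} if \eqref{1.3} holds with $h=\lambda af(u)$ and without the restriction on the support. Such a solution is \emph{positive} if $u\ge0$ a.e. and $u\not\equiv0$. It is \emph{regular} if it lies in $W^{2,1}(0,1)$ and satisfies \eqref{1.1} a.e., boundary conditions included. Otherwise it is \emph{singular}.

The alternative between $(a_4)$ and $(a_5)$ appeared in \cite{LGO-JDE,LGO-20} for superlinear and linear potentials. The central result of \cite{LGO} is the local criterion behind it, \cite[Thm.~7.1]{LGO}, which implies that $(a_4)$ rules out singular solutions, \cite[Thm.~7.2]{LGO}. Its proof starts from the structure theory of \cite[Prop.~3.6]{LGO-19}, solves for $u'$ in terms of its one-sided limits at $z$, and distinguishes several cases. Regularity results of this kind were later derived in \cite{LGO-SMP} from an extended strong maximum principle, established there for the purpose. In the opposite direction, \cite[Thm.~7.4]{LGO} excludes regular solutions bounded away from zero for large $\lambda$ when $|a|$ stays away from zero near $z$. That proof uses seven lemmas on the asymptotic profile of the solutions, and the statement is conjectured there to hold under $(a_5)$ alone.

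Section \ref{s2} proves the criterion directly from \eqref{1.3}, with neither a structure theorem nor a maximum principle. The argument works with the flux $\psi=-u'/\sqrt{1+(u')^2}$, which is continuous even where $u$ is not, and regularity follows from the finiteness of the length of the graph. The idea of integrating the equation once and comparing $u'$ with $(\int_x^zh)^{-1/2}$ is taken from \cite{LGO}. Describing a solution through its flux is also a known device: Lemma \ref{le2.1} is an elementary one-dimensional case of the formulation by Anzellotti's pairing \cite{Anz83} used in \cite{SS,LC}.

Section \ref{s3} deduces \cite[Thm.~7.2]{LGO}. Section \ref{s4} proves \cite[Thm.~7.4]{LGO}, in its conjectured form, without determining the profile of the solutions. The plan of combining the criterion with a lower bound for $\lambda f(u)$ near $z$ comes from \cite[Prop.~7.1]{LGO}, where that bound is a hypothesis. The new point is that, in the only delicate case, the boundary condition at $x=1$ supplies the bound. This also yields \cite[Thm.~7.3]{LGO} and the characterization of the existence of singular solutions left open at the end of \cite{LGO}. The bifurcation theorems and asymptotic rates of \cite[Sects.~3--6]{LGO} are separate results, which are neither used nor reproved. Only textbook facts on $BV$ functions are taken for granted.

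\section{The regularity criterion}\label{s2}

\noindent Throughout, $0^{-1/2}=\infty$.

\begin{lemma}\label{le2.1}
Let $h\in L^1(0,1)$ and let $u$ be a bounded variation solution of \eqref{1.2}. Then, $-u'/\sqrt{1+(u')^2}$ agrees a.e. with an absolutely continuous function $\psi:[0,1]\to[-1,1]$, and
\begin{equation}\label{2.1}
\psi'=h,\qquad 1-\psi^2=\frac1{1+(u')^2}>0\quad\text{a.e.},\qquad |D^su|=-\psi\,D^su.
\end{equation}
In particular, $D^su=0$ and $u\in W^{2,1}$ on every compact subinterval of $[0,1]$ where $|\psi|<1$.
\end{lemma}

\begin{proof}
Smooth test functions in \eqref{1.3} give $\psi'=h$, and the second identity is algebraic. Now let $\zeta\in\mathcal C_c^\infty(0,1)$ and take $\phi=\zeta u$, so that $D^s\phi=\zeta D^su$. By \eqref{1.3} and an integration by parts,
\[
-\int_0^1\psi\phi'\,dx+\int_0^1\zeta\,|D^su|=\int_0^1\psi'\phi\,dx=-\int_0^1\psi\phi'\,dx-\int_0^1\zeta\psi\,D^su.
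\]
This is the third identity. It forces $D^su=0$ where $|\psi|<1$, and on a compact interval of that set $u'=-\psi/\sqrt{1-\psi^2}$ is absolutely continuous.
\end{proof}

The next result is \cite[Thm.~7.1]{LGO}. It assumes that
\begin{itemize}
\item[$(h_1)$] \emph{$h\in L^1(0,1)$, $h\ge0$ a.e. in $(\alpha,z)$ and $h\le0$ a.e. in $(z,\beta)$, where $0\le\alpha<z<\beta\le1$.}
\end{itemize}
Thus, $H(x)=\int_x^zh(t)\,dt$ is non-negative in $(\alpha,\beta)$.

\begin{theorem}\label{th2.1}
Assume $(h_1)$ and let $u$ be a bounded variation solution of \eqref{1.2}. Then:
\begin{enumerate}
\item[\rm(a)] $u\in W^{2,1}_{\loc}(\alpha,\beta)$ if $\int_\alpha^\beta H^{-1/2}\,dx=\infty$;
\item[\rm(b)] $u(z^-)>u(z^+)$ if $\int_{x_1}^{x_2}H^{-1/2}\,dx\le u(x_1)-u(x_2)$ for some $x_1\in(\alpha,z)$ and $x_2\in(z,\beta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\psi=\psi(z)-H$, so $\psi$ is monotone on $(\alpha,z)$ and on $(z,\beta)$. If it reached one of its bounds $\pm1$ inside either interval, it would keep that value on a subinterval, whereas $|\psi|<1$ a.e. Hence,
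\begin{equation}\label{2.2}
|\psi|<1\quad\text{in }(\alpha,\beta)\setminus\{z\}.
\end{equation}

(a) If $|\psi(z)|=1$, then $1-\psi^2=(\psi(z)+\psi)H\le2H$, that is,
\begin{equation}\label{2.3}
(2H)^{-1/2}\le\sqrt{1+(u')^2}\quad\text{a.e. in }(\alpha,\beta).
\end{equation}
The right-hand side is integrable and the left-hand side is not. So, $|\psi(z)|<1$, and Lemma \ref{le2.1} applies on every compact subinterval of $(\alpha,\beta)$.

(b) At almost every point where $u'<0$, we have $0<\psi<1$ and $H\le1-\psi\le1-\psi^2<(u')^{-2}$. Therefore,
\begin{equation}\label{2.4}
-u'<H^{-1/2}\quad\text{a.e. in }(\alpha,\beta),
\end{equation}
this being trivial where $u'\ge0$. By \eqref{2.2}, the only point of $[x_1,x_2]$ that can carry $D^su$ is $z$. Consequently,
\[
u(z^-)-u(z^+)=u(x_1)-u(x_2)+\int_{x_1}^{x_2}u'\,dx>u(x_1)-u(x_2)-\int_{x_1}^{x_2}H^{-1/2}\,dx\ge0.\qedhere
\]
\end{proof}

\begin{rem}
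Part (a) covers divergence on either side of $z$, including the degenerate case where $H$ vanishes on an interval. The further hypotheses listed in \cite[Thm.~7.1(b)]{LGO}, namely the positivity of $H$ and the finiteness of the two one-sided integrals, need not be imposed separately.
\end{rem}

\begin{rem}
Inequality \eqref{2.3} holds a.e. in $(0,1)$, with $|H|$ in place of $H$, without any sign condition. Thus, for an arbitrary $h\in L^1(0,1)$, a solution is of class $W^{2,1}$ near each $z\in[0,1]$ for which $|\int_x^zh|^{-1/2}\notin L^1(0,1)$.
\end{rem}

\section{Absence of singular solutions}\label{s3}

\noindent Assume $(a_2)$ and $(f_4)$, and let $u$ be a positive solution of \eqref{1.1}. Then, $h=\lambda af(u)$ satisfies $(h_1)$ with $\alpha=0$ and $\beta=1$. Taking $\phi=x$ and $\phi=1-x$ in \eqref{1.3} gives $\psi(1)=\psi(0)=0$, that is,
\begin{equation}\label{3.1}
\psi(x)=\lambda\int_0^xaf(u)\,dt=-\lambda\int_x^1af(u)\,dt,\qquad 0\le x\le1.
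\end{equation}
In particular, $0\le\psi\le\psi(z)\le1$. The next result is \cite[Thm.~7.2]{LGO}.

\begin{theorem}\label{th3.1}
Assume $(a_2)$, $(a_4)$ and $(f_4)$. Then, for all $\lambda>0$, the problem \eqref{1.1} has only regular positive solutions.
\end{theorem}

\begin{proof}
As $u$ is bounded, $H\le KA$ for some $K>0$, and so $\int_0^1H^{-1/2}\,dx=\infty$. By the proof of Theorem \ref{th2.1}(a), $\psi(z)<1$. Hence $0\le\psi<1$ in $[0,1]$, and Lemma \ref{le2.1} gives $u\in W^{2,1}(0,1)$. The equation and the boundary conditions follow from \eqref{3.1}.
\end{proof}

\section{Formation of jumps for large $\lambda$}\label{s4}

\noindent In this section $(a_2)$ and $(f_1)$ are in force. Hence, there are $c,C>0$ such that
\begin{equation}\label{4.1}
c\min\{t^p,t^{-q}\}\le f(t)\le C\min\{t^p,t^{-q}\}\quad\text{for all }t>0.
\end{equation}
By \eqref{2.1}, \eqref{2.2} and \eqref{3.1}, every positive solution is non-increasing, is concave in $[0,z)$, and has $D^su$ concentrated at $z$. In particular, $\|u\|_\infty=u(0)$.

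\begin{theorem}\label{th4.1}
Assume $(f_1)$, $(a_2)$ and $(a_5)$. Then, for every $\rho>0$ there is $\Lambda>0$ such that each positive solution of \eqref{1.1} with $\lambda\ge\Lambda$ and $\|u\|_\infty\ge\rho$ satisfies $u(z^-)>u(z^+)$.
\end{theorem}

\begin{proof}
Otherwise, there are positive solutions $u_n\in W^{1,1}(0,1)$, with fluxes $\psi_n$, such that $\lambda_n\to\infty$ and $u_n(0)\ge\rho$. Set $s_n=u_n(z)$. First, note that
\begin{equation}\label{4.2}
u_n(0)\to\infty.
\end{equation}
Indeed, if $u_n(0)\le K$ along a subsequence, then $\rho/2\le u_n\le K$ in $[0,z/2]$ by concavity, and \eqref{3.1} gives $\psi_n(z/2)\to\infty$, while $\psi_n\le1$.

Next, let $J\subset(0,\infty)$ be a compact interval with $s_n\in J\subseteq u_n([0,1])$. The set $u_n^{-1}(J)$ is an interval containing $z$, on which $\int_x^z\lambda_naf(u_n)\,dt\ge\lambda_n(\min_Jf)A(x)$. Integrating \eqref{2.4} over it yields
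\begin{equation}\label{4.3}
|J|\,\Big(\lambda_n\min_Jf\Big)^{1/2}\le\int_0^1A^{-1/2}\,dx<\infty.
\end{equation}
Along a subsequence, one of the following two cases occurs.

\smallskip
\noindent\emph{Case 1: $s_n\ge1$ for all $n$.} Fix $\varepsilon\in(0,\frac12)$. If $J$ is either of the intervals $[(1-\varepsilon)s_n,s_n]$ and $[s_n,(1+\varepsilon)s_n]$, then, by \eqref{4.1}, the left-hand side of \eqref{4.3} is at least a positive constant times $\varepsilon\lambda_n^{1/2}s_n^{1-q/2}$, which diverges. So, for large $n$, neither interval is contained in the range of $u_n$. This means that $u_n/s_n\to1$ uniformly. By \eqref{4.2}, $s_n\to\infty$, and hence $s_n^qf(u_n)\to\ell$ uniformly. Then \eqref{3.1} leads to the contradiction
\[
0=s_n^q\int_0^1af(u_n)\,dx\longrightarrow\ell\int_0^1a\,dx<0.
\]

\noindent\emph{Case 2: $s_n<1$ for all $n$.} By \eqref{4.2}, for large $n$ we have $-u_n'>1$ somewhere in $(0,z)$, and so $\psi_n(z)>\frac12$. Since $u_n\le s_n$ in $(z,1)$, it follows from \eqref{3.1} and \eqref{4.1} that
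\[
\tfrac12<\psi_n(z)=\lambda_n\int_z^1|a|f(u_n)\,dx\le C\|a\|_{L^1}\,\lambda_ns_n^p.
\]
Thus, $\lambda_ns_n^p\ge\kappa$ for some constant $\kappa>0$. Take $J_n=\big[s_n,\min\{u_n(0),\lambda_n^{1/q}\}\big]$. By \eqref{4.1}, $\lambda_nf\ge c\min\{\kappa,1\}$ on $J_n$, while $|J_n|\to\infty$ by \eqref{4.2}. This contradicts \eqref{4.3}.
\end{proof}

\begin{rem}
In \cite[Thm.~7.4]{LGO} it is assumed that $|a|$ is bounded away from zero near $z$. Then $A(x)\ge k|x-z|$ near $z$ for some $k>0$, and $(a_5)$ holds. So, Theorem \ref{th4.1} contains that result and proves the conjecture that follows it. The other hypotheses made there, namely that $f$ increases and then decreases, that it is $\mathcal C^1$ beyond its maximum, and that $a$ is bounded away from zero on certain compact intervals to the right of $z$, are not needed.
\end{rem}

Solutions to which Theorem \ref{th4.1} applies are provided by \cite{LOR}. For completeness, the usual minimization argument is included below.

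\begin{lemma}\label{le4.1}
Assume $(f_1)$ and $(a_2)$. Then, for all sufficiently large $\lambda$, the problem \eqref{1.1} has a positive solution with $\|u\|_\infty\ge\frac12$.
\end{lemma}

\begin{proof}
For $u\in BV(0,1)$, set $V=|Du|(0,1)$, $R=\|u\|_\infty$ and
\[
\JJ(u)=\int_0^1\big(\sqrt{1+(u')^2}-1\big)\,dx+\int_0^1|D^su|-\lambda\int_0^1aF(|u|)\,dx.
\]
By \eqref{4.1}, $F$ is H\"older continuous on $[0,\infty)$ with exponent $1-q$, and $F(t)\to\infty$ as $t\to\infty$. Since $0\le R-|u|\le V$ a.e., there is $C_1>0$ such that
\[
\JJ(u)\ge V-1-\lambda C_1V^{1-q}+\lambda F(R)\Big|\int_0^1a\,dx\Big|.
\]
So, minimizing sequences are bounded in $BV$ and in $L^\infty$. As $BV(0,1)$ embeds compactly in $L^1(0,1)$ and the length $\int\sqrt{1+(u')^2}\,dx+\int|D^su|$ is lower semicontinuous in $L^1$ (see \cite{AFP}), $\JJ$ has a minimizer $u$. We can take $u\ge0$, because $\JJ(|u|)\le\JJ(u)$.

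The function $F(|\cdot|)$ is $\mathcal C^1$, as $f(0)=0$. If $|D^s\phi|\ll|D^su|$, dominated convergence allows us to differentiate $\JJ(u+t\phi)$ at $t=0$, and this gives \eqref{1.3} with $h=\lambda af(u)$, as in \cite{Anz85}. Finally,
\[
-\lambda A(0)F(\|u\|_\infty)\le\JJ(u)\le\JJ(\chi_{(0,z)})=1-\lambda A(0)F(1).
\]
Hence, $F(\|u\|_\infty)\ge F(1)-1/(\lambda A(0))>F(\frac12)$ for large $\lambda$.
\end{proof}

Theorems \ref{th3.1} and \ref{th4.1} and Lemma \ref{le4.1} together give the following characterization.

\begin{corollary}\label{co4.1}
Assume $(f_1)$ and $(a_2)$. Then, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] the weight satisfies $(a_5)$;
\item[\rm(ii)] for some $\lambda>0$, \eqref{1.1} has a singular positive solution;
\item[\rm(iii)] for all sufficiently large $\lambda$, \eqref{1.1} has a positive solution with a jump at $z$.
\end{enumerate}
\end{corollary}

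\begin{rem}
Under $(a_5)$, \cite[Thm.~7.3]{LGO} produces singular solutions for \emph{some} $f$ satisfying $(f_1)$, with $\lambda$ near a prescribed $\bar\lambda>0$ when $p=1$. Corollary \ref{co4.1} produces them for \emph{every} such $f$. When $p=1$, the value $\bar\lambda$ can be attained exactly by a suitable choice of the nonlinearity. Indeed, let $(\lambda,u)$ be a singular positive solution, so that $\psi(z)=1$. By \eqref{3.1} and \eqref{4.1}, $\psi\le\lambda C\|a\|_{L^1}u$ in $(z,1]$. Hence, on each compact subinterval of $(z,1]$, $|u'|$ is bounded by a multiple of $u$. If $u(1)=0$, Gronwall's lemma would give $u=0$ in $(z,1]$, and so $\psi(z)=0$. Thus, $u(1)>0$. Choose $\tilde f$ satisfying $(f_1)$, with $p=1$ and the same $q$, and equal to $(\lambda/\bar\lambda)f$ on $[u(1),\infty)$. Then, $(\bar\lambda,u)$ is a singular solution of \eqref{1.1} with $\tilde f$ in place of $f$.
\end{rem}

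\end{document}
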